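\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{On the Times of Flight of a Deformable Bouncing Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ball modelled by two point masses and a damped spring,
bouncing elastically on a rigid floor. Cherubini, Metafune and Paparella
proved that its impacts never accumulate in a finite time, and that either
the ball ends in permanent contact with the floor or its $n$-th time of
flight is asymptotic to $3/(\mu n)$, where $\mu$ is the damping. We give a
short, self-contained proof, valid for all initial conditions and all
positive values of the parameters. It rests on one differential inequality,
four time averages and the trapezoidal rule.
\end{abstract}
\maketitle

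\section{Introduction}

In this paper we give an elementary proof of the theorem of Cherubini,
Metafune and Paparella \cite[Theorem 2.1]{CMP} on the way a deformable ball
settles on a floor.

A rigid ball that loses a fixed fraction of its speed at every bounce
completes infinitely many bounces in a finite time. In the theory of
granular media this is called \emph{inelastic collapse} \cite{MY}. The model
of \cite{CMP} makes the impacts elastic and places the dissipation in a
spring inside the ball. The theorem says that collapse then disappears: if
the ball keeps bouncing, its times of flight decay like the terms of the
harmonic series.

Elasticity alone does not explain this, since elastic impacts can accumulate
in systems with smooth data \cite{Sch78,CB}. For analytic data there are the
uniqueness theorems of Percivale \cite{Per}, Schatzman \cite{Sch98} and
Ballard \cite{Bal}, and uniqueness for the time-reversed motion is a general
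route to excluding such accumulations. Cabot and Paoli \cite{CP} studied the
approach to rest when friction acts on all the velocities, whereas here it
acts only on the relative one. None of these results is used below.

The only proof of the whole theorem known to us is the original one. It
first shows that there are finitely many prolonged contacts. It then expands
the solution at a hypothetical time of collapse and studies the map from one
impact to the next in three cases, the last of which needs fourth order
expansions and an implicit recurrence. Convergence to rest comes from two
Lyapunov functions, with estimates on the jumps of their derivatives. Three
lemmas on recurrences complete the argument.

We work instead with quantities that are continuous across the impacts, and
look at individual impacts only in the last few lines. Collapse is excluded
by a differential inequality for a function that interpolates the heights of
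the bounces. This function is modelled on the one in Sonin's theorem on
successive maxima \cite[sec.~7.31]{Sze}; similar estimates of the energy
normal to a boundary are classical for gliding rays \cite[sec.~24.3]{Hor}.
Convergence to rest is obtained by averaging in time, as in the virial
theorem. The final step uses the same relation between consecutive impact
speeds as \cite{CMP}. We read it off the trapezoidal rule and solve it by the
standard device of taking reciprocals \cite[chap.~8]{dB}.

Section \ref{sec:model} presents the model and the statements, and section
\ref{sec:contacts} specifies the contacts with zero velocity. The proofs
occupy sections \ref{sec:collapse} and \ref{sec:asymptotic}. Section
\ref{sec:discussion} contains some closing remarks.

\section{Equations of Motion}\label{sec:model}

Let $x\ge0$ and $y$ be the heights of the lower and of the upper mass. In the
dimensionless variables of \cite{CMP}, with gravity $\gamma>0$ and damping
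$\mu>0$, the motion during a \emph{flight}, that is while $x>0$, obeys
\[
\left\{\begin{array}{l}
\ddot x=-\gamma+\frac12(y-x-1)+\mu(\dot y-\dot x),\\[3pt]
\ddot y=-\gamma-\frac12(y-x-1)-\mu(\dot y-\dot x).
\end{array}\right.
\]
No constraint is imposed on $y$. When the lower mass reaches the floor,
$\dot x$ changes sign and $x,y,\dot y$ are unchanged. Such a contact is an
\emph{impact} if $\dot x\ne0$. If $\dot x=0$ the mass may stay on the floor,
according to the rule given in the next section.

We introduce the elongation $w$ of the spring, measured from its value at
equilibrium, and two forces:
\[
w=y-x-1+2\gamma,\qquad f=\tfrac12w+\mu\dot w,\qquad
F=\tfrac12w+\mu\dot y-2\gamma .
\]
Unlike $f$, the force $F$ is continuous across the impacts. The equations of
motion become
\begin{align}
\ddot x&=f-2\gamma=F-\mu\dot x,\label{eq:x}\\
\ddot y&=-f=-2\gamma-F+\mu\dot x.\label{eq:y}
\end{align}
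Inserting \eqref{eq:y} in $\dot F=\frac12\dot w+\mu\ddot y$ we obtain
\begin{equation}\label{eq:F}
\dot F+\mu F=\tfrac12\dot y-2\mu\gamma+\left(\mu^2-\tfrac12\right)\dot x .
\end{equation}
The mechanical energy
\[
E=\tfrac12\dot x^2+\tfrac12\dot y^2+\tfrac14w^2+2\gamma x
\]
is a sum of non-negative terms, and vanishes only at the static equilibrium
\begin{equation}\label{eq:rest}
x=\dot x=\dot y=0,\qquad y=1-2\gamma .
\end{equation}

We shall prove the following two statements, which are Theorems 2.1 and 2.3
of \cite{CMP}. The first is the main one.

\begin{thm}\label{thm:main}
For every initial state with $x\ge0$ the motion is defined for all $t\ge0$,
and every bounded interval of time meets only finitely many flights.
Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] From some time on $x\equiv0$, and $y$ solves the equation of the
damped harmonic oscillator
\begin{equation}\label{eq:osc}
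\ddot y+\mu\dot y+\tfrac12y=\tfrac12-\gamma .
\end{equation}
\item[(ii)] From some time on every contact is an impact. The impact times
form an infinite sequence $t_n\to\infty$, and the times of flight
$\tau_n=t_{n+1}-t_n$ and the speeds $v_n=\dot x(t_n^+)$ satisfy
\[
\tau_n\sim\frac{3}{\mu n},\qquad v_n\sim\frac{3\gamma}{\mu n}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:rest}
Every motion converges to the equilibrium \eqref{eq:rest} as $t\to\infty$.
\end{thm}

\section{Contacts with Zero Velocity}\label{sec:contacts}

We complete the definition of the model as in \cite[sec.~3]{CMP}. Suppose
that $x=\dot x=0$ at some instant. The state determines $F$ and, by
\eqref{eq:F}, also $\dot F$. Equation \eqref{eq:x} gives $\ddot x=F$, and
$\dddot x=\dot F$ when $F=0$. Hence a flight begins if
\begin{equation}\label{eq:lift}
F>0,\qquad\text{or}\qquad F=0\ \text{ and }\ \dot F>0 .
\end{equation}
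Otherwise a \emph{sticky event} begins: the floor holds $x\equiv0$, while $y$
still obeys \eqref{eq:y}, which reduces to \eqref{eq:osc}. The event lasts
until the first instant at which \eqref{eq:lift} holds, or forever if
\eqref{eq:lift} never holds.

With $x\equiv0$, equations \eqref{eq:y} and \eqref{eq:F} give
$\ddot F+\mu\dot F+\frac12F=-\gamma$, so that $F=\dot F=0$ implies
$\ddot F<0$. Thus $F<0$ immediately after any instant at which
\eqref{eq:lift} fails. It follows that a sticky event has a well defined,
positive duration.

Every initial state therefore generates a succession of \emph{phases}, each
of them a flight or a sticky event. (If initially $x=0>\dot x$, we first
reverse $\dot x$.) The phases fill an interval $[0,t_\infty)$, and each
compact subinterval meets finitely many of them. A sticky event that ends is
followed by a flight, so $t_\infty<\infty$ is possible only if there are
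infinitely many flights.

From now on derivatives are taken inside the phases. Equations \eqref{eq:y}
and \eqref{eq:F} hold in both kinds of phase, and \emph{so does \eqref{eq:x}
once it is multiplied by $x$ or by $\dot x$}. For this reason sticky events
will need no separate treatment.

\begin{lem}\label{lem:bounds}
On $[0,t_\infty)$ the energy is continuous and non-increasing, with
$\dot E=-\mu\dot w^2$. The functions $x,y$ and their first two derivatives
are bounded, and $x$, $|\dot x|$, $\dot y$, $F$ are Lipschitz continuous.
\end{lem}

\begin{proof}
The functions $x,y,|\dot x|,\dot y$, and hence $E$ and $F$, are continuous
across the contacts. By \eqref{eq:x} and \eqref{eq:y},
$\dot E=-f\dot w+\frac12w\dot w=-\mu\dot w^2$. The inequality $E\le E(0)$
bounds $x,w,\dot x,\dot y$, and these bound $y,\ddot x,\ddot y,\dot F$.
\end{proof}

\section{Absence of Inelastic Collapse}\label{sec:collapse}

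We now show that $t_\infty=\infty$. Throughout this section we suppose, on
the contrary, that $t_\infty<\infty$.

\subsection{The Force near a Collapse}

There are infinitely many flights, and all of them, except possibly the
first, begin and end on the floor. Choose in each of these a time $s_k$ at
which $x$ is maximal. Then $s_k\to t_\infty$ and
\begin{equation}\label{eq:apex}
x(s_k)>0,\qquad \dot x(s_k)=0,\qquad F(s_k)=\ddot x(s_k)\le0 .
\end{equation}
By Lemma \ref{lem:bounds}, the functions $x$, $|\dot x|$, $\dot y$, $F$ have
finite limits as $t\to t_\infty$. The first two vanish at times arbitrarily
close to $t_\infty$, so $x\to0$ and $\dot x\to0$.

\begin{lem}\label{lem:force}
There is a constant $C\ge0$ such that $F<0$ and $\dot F/F\le C$ near
$t_\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:apex} the limit of $F$ is not positive. If it is negative, the
claim follows from the boundedness of $\dot F$.

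If $F\to0$, then $\ddot x\to0$ and $\ddot y\to-2\gamma$, by \eqref{eq:x} and
\eqref{eq:y} (during a sticky event $\ddot x=0$). Put $T=t_\infty-t$. Since
$|\dot x|$ and $\dot y$ have no jumps, integration gives
\[
|\dot x(t)|\le\int_t^{t_\infty}|\ddot x|\,ds=o(T),\qquad
\dot y(t)=\dot y(t_\infty^-)+2\gamma T+o(T).
\]
Hence, by \eqref{eq:F}, there is a constant $c$ such that
\begin{equation}\label{eq:sign}
\dot F+\mu F=c+\gamma T+o(T).
\end{equation}
Whether or not $c=0$, the right hand side has a strict, constant sign for
small $T>0$. So the continuous function $e^{\mu t}F$ is strictly monotone
near $t_\infty$. It tends to zero and is non-positive at the times $s_k$,
therefore it is negative and increasing. This gives $F<0$ and
$\dot F\ge-\mu F>0$, and we may take $C=0$.
\end{proof}

\subsection{The Height of the Bounces}

On an interval $[a,t_\infty)$ where Lemma \ref{lem:force} applies, define
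\[
h=x-\frac{\dot x^2}{2F}.
\]
This is the greatest height of a particle with position $x$ and velocity
$\dot x$ under a constant force equal to the present value of $F$. The
function $h$ is continuous, and $0\le h-x\le h$. Using
$\dot x\ddot x=F\dot x-\mu\dot x^2$ we find, in every phase,
\[
\dot h=\frac{\mu\dot x^2}{F}+\frac{\dot x^2\dot F}{2F^2}
=-\Bigl(2\mu+\frac{\dot F}{F}\Bigr)(h-x)\ge-(2\mu+C)\,h .
\]
Thus $e^{(2\mu+C)t}h$ is non-decreasing. But by \eqref{eq:apex} its values at
the times $s_k$ are $e^{(2\mu+C)s_k}x(s_k)$, which are positive and tend to
zero. This contradiction proves that $t_\infty=\infty$.

\section{Asymptotic State}\label{sec:asymptotic}

\subsection{Proof of Theorem \ref{thm:rest}}

Call a function $u$ \emph{negligible} if $\frac1t\int_0^tu\,ds\to0$ as
$t\to\infty$. By the Cauchy--Schwarz inequality, if $u^2$ is negligible then
so is the product of $u$ with any bounded function.

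The functions $E$, $w\dot y$, $y\dot y$, $x\dot x$ are bounded and
continuous, the last one because $\dot x$ jumps only where $x=0$. Their
derivatives
\begin{align*}
\dot E&=-\mu\dot w^2,\\
\tfrac{d}{dt}(w\dot y)&=(\dot y-\mu w)\dot w-\tfrac12w^2,\\
\tfrac{d}{dt}(y\dot y)&=\dot y^2-yf,\\
\tfrac{d}{dt}(x\dot x)&=\dot x^2+xf-2\gamma x
\end{align*}
are therefore negligible. The first line shows that $\dot w^2$ is negligible,
and then the second shows that $w^2$ is. Since $f=\frac12w+\mu\dot w$, so are
$yf$ and $xf$. By the third line $\dot y^2$ is negligible, and with it
$\dot x^2\le2\dot y^2+2\dot w^2$. By the fourth line $x$ is negligible.

We have shown that each of the four terms of $E$ is negligible. Since $E$ is
non-increasing,
\[
0\le E(t)\le\frac1t\int_0^tE\,ds\longrightarrow0 .
\]
Hence $x$, $w$, $\dot x$, $\dot y$ tend to zero.\qed

\subsection{Proof of the Main Theorem \ref{thm:main}}

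The first assertion was proved in section \ref{sec:collapse}. By Theorem
\ref{thm:rest} we have $F\to-2\gamma$, and then $\dot F\to0$ by \eqref{eq:F}.
Fix a time after which $F<0$, so that \eqref{eq:lift} never holds again. If
$x=\dot x=0$ at some later instant, the lower mass stays on the floor
forever, and we are in case (i).

Otherwise all later contacts are impacts. Between them \eqref{eq:x} holds, so
\begin{equation}\label{eq:limits}
\ddot x=F-\mu\dot x\to-2\gamma,\qquad
\dddot x=\dot F-\mu\ddot x\to2\mu\gamma\qquad(t\to\infty).
\end{equation}
By the first limit no flight lasts forever. Hence there are infinitely many
impacts, and $t_n\to t_\infty=\infty$.

For large $n$ the function $x$ is smooth on $[t_n,t_{n+1}]$ and vanishes at
both ends, with slopes $v_n$ and $-v_{n+1}$. Taylor's formula at each end,
and the trapezoidal rule with remainder for
$\int_{t_n}^{t_{n+1}}\dot x\,dt=0$, give
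\begin{gather*}
0=v_n\tau_n+\tfrac12\ddot x(\theta_n)\tau_n^2,\qquad
0=v_{n+1}\tau_n+\tfrac12\ddot x(\theta_n')\tau_n^2,\\
0=\tfrac12(v_n-v_{n+1})\tau_n-\tfrac1{12}\dddot x(\theta_n'')\tau_n^3
\end{gather*}
for some $\theta_n,\theta_n',\theta_n''\in(t_n,t_{n+1})$. In view of
\eqref{eq:limits},
\[
v_n\sim\gamma\tau_n,\qquad v_{n+1}\sim\gamma\tau_n,\qquad
v_n-v_{n+1}\sim\frac{\mu\gamma}{3}\tau_n^2 .
\]
Consequently
\[
\frac1{v_{n+1}}-\frac1{v_n}=\frac{v_n-v_{n+1}}{v_nv_{n+1}}
\longrightarrow\frac{\mu}{3\gamma}.
\]
Summing, we obtain $1/v_n\sim\mu n/(3\gamma)$, and then
$\tau_n\sim v_n/\gamma\sim3/(\mu n)$. This is case (ii).\qed

\section{Discussion and Conclusions}\label{sec:discussion}

The delicate point of the theorem is a collapse at which the force on the
lower mass also vanishes. It accounts for two of the three cases in
\cite[sec.~4]{CMP}, where the bounces are computed according to the order of
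vanishing. The function $h$ makes that order irrelevant, because it needs
only a one-sided bound on $\dot F/F$: the weakening of a downward force can
only help to keep the bounces high. What must be excluded is a force that
oscillates as it tends to zero, and the term $\gamma T$ in \eqref{eq:sign}
does this.

We did not need to count the contacts with zero velocity in advance. In both
cases of Theorem \ref{thm:main} no new ones occur after some time, and only
finitely many phases precede that time. So the finiteness of the number of
sticky events and of grazing contacts \cite[Theorems 3.3 and 3.4]{CMP} is now
a corollary. That such contacts are non-generic \cite[Theorem 2.2]{CMP} is a
separate result, which we have neither used nor reproved.

\begin{thebibliography}{11}

\bibitem{CMP}A. M. Cherubini, G. Metafune, F. Paparella, \emph{On the
Stopping Time of a Bouncing Ball}, Discrete Contin. Dyn. Syst. Ser. B,
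\textbf{10}, 43--72, (2008). We follow the numbering of arXiv:0706.1978.

\bibitem{MY}S. McNamara, W. R. Young, \emph{Inelastic Collapse and Clumping
in a One-Dimensional Granular Medium}, Phys. Fluids A, \textbf{4}, 496--504,
(1992).

\bibitem{Sch78}M. Schatzman, \emph{A Class of Nonlinear Differential
Equations of Second Order in Time}, Nonlinear Anal., \textbf{2}, 355--373,
(1978).

\bibitem{CB}W. Clark, A. Bloch, \emph{Invariant Forms in Hybrid and Impact
Systems and a Taming of Zeno}, arXiv:2101.11128, (2021).

\bibitem{Per}D. Percivale, \emph{Uniqueness in the Elastic Bounce Problem},
J. Differential Equations, \textbf{56}, 206--215, (1985).

\bibitem{Sch98}M. Schatzman, \emph{Uniqueness and Continuous Dependence on
Data for One-Dimensional Impact Problems}, Math. Comput. Modelling,
\textbf{28}, 1--18, (1998).

\bibitem{Bal}P. Ballard, \emph{The Dynamics of Discrete Mechanical Systems
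with Perfect Unilateral Constraints}, Arch. Ration. Mech. Anal.,
\textbf{154}, 199--274, (2000).

\bibitem{CP}A. Cabot, L. Paoli, \emph{Asymptotics for Some Vibro-Impact
Problems with a Linear Dissipation Term}, J. Math. Pures Appl., \textbf{87},
291--323, (2007).

\bibitem{Sze}G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American
Mathematical Society, Providence, (1975).

\bibitem{Hor}L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}, Springer, Berlin, (1985).

\bibitem{dB}N. G. de Bruijn, \emph{Asymptotic Methods in Analysis},
North-Holland, Amsterdam, (1958).

\end{thebibliography}
\end{document}
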